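# Continuous Freezing in the Kirkwood–Monroe Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to Landau's rule, an isotropic liquid in dimension $d\ge2$ can only freeze by a first order transition. For the Kirkwood–Monroe mean-field functional, a discontinuity has indeed been proved on large tori of fixed size. We show that in the thermodynamic limit the rule is false. In every dimension there are smooth, positive, radial, exponentially decaying potentials for which the density is continuous at the freezing point $\mu_{\rm f}$. The excess density grows like $|\log(\mu-\mu_{\rm f})|^{-d}$, and the new phase consists of droplets forming an asymptotically densest sphere packing. For potentials decaying like $|x|^{-s}$ the excess grows like $(\mu-\mu_{\rm f})^{d/s}$, so every exponent in $(0,1)$ occurs. The examples are stable under perturbation. The proof rests on a no-binding inequality of Teller's type.

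## 1. Introduction

The subject of this note is the order of the freezing transition for the mean-field grand potential
$$
\Omega_\mu(\rho)=\int_{\mathbb T_L}(\rho\log\rho-\rho-\mu\rho)\,dx+\frac12\int_{\mathbb T_L}\rho\,(V\star\rho)\,dx. \tag{1.1}
$$
Here $\rho\ge0$ is a density on the $d$-dimensional torus of side $L$, $\mu$ is the chemical potential and $V$ is a radial pair potential. Minimizers solve the Kirkwood–Monroe equation $\rho=e^{\mu-V\star\rho}$ [KM], and functionals of this form describe classical fluids in the van der Waals limit [GP1]. The pressure
$$
p(\mu)=-\lim_{L\to\infty}L^{-d}\min_\rho\Omega_\mu(\rho) \tag{1.2}
$$
is convex, and its one-sided derivatives $p'_\pm(\mu)$ are the extreme equilibrium densities.

For small $\mu$ the minimizer is constant and is called the liquid. If $\hat V$ takes a negative value, the liquid stops being a minimizer at a finite value $\mu_{\rm f}$ [GP2]. This freezing transition is of *first order* if $p'$ jumps at $\mu_{\rm f}$, and *continuous* otherwise.

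Landau [La] argued that for an isotropic liquid only the first alternative is possible. Three of the least stable wave vectors can be chosen with sum zero. The resulting cubic term makes a modulation of finite amplitude favorable before any infinitesimal one is. The status of this rule is as follows.

- It is the starting point of the Landau theory of solidification [AM]. For (1.1) with bounded repulsive potentials, first order freezing is found within a Gaussian ansatz for the crystal [LMGK].

- Chayes and Panferov [CP] made the cubic argument rigorous on a large fixed torus, at fixed mass. For isotropic potentials of finite range in $d\ge2$, the transition is discontinuous and precedes the linear instability. Further criteria on a fixed torus appear in [CGPS] and [MR]. These results do not bound the jump from below uniformly in the volume.

- Continuous transitions are known when a particle–hole symmetry removes the cubic term [BL]. First order transitions can also be excluded by repulsions that decay no faster than $|x|^{-d-1}$; see [SK] and, for a proof in Ising systems, [BCK]. Neither mechanism applies to (1.1) with a rapidly decaying potential.

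- De Gennes [dG] distinguished continuous transitions of *nucleation type*, in which objects of finite amplitude enter at zero density. The entry of vortices into a superconductor is an example. Dilute droplet phases have been derived in singular limits of the Ohta–Kawasaki energy, which has an unscreened Coulomb term [GMS], [KMN].

To our knowledge it has remained undecided whether isotropy forces a density jump in (1.2) for rapidly decaying interactions. We show that it does not.

### 1.1 Conventions and the class of potentials

Functions on $\mathbb T_L$ are identified with $L\mathbb Z^d$-periodic functions on $\mathbb R^d$. Convolutions are taken over $\mathbb R^d$, and $(u,w)=\int_{\mathbb T_L}uw$. Balls $B(x,R)$ are closed, and $B_R=B(0,R)$. For a density $\nu$ and a set $S$ we write $\nu(S)=\int_S\nu$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

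Fix $d\ge1$, $s>d$ and $0\le\kappa\le1$. The decay of the potential is measured by the probability density
$$
j(x)=c_\kappa\,e^{-\kappa\langle x\rangle}\langle x\rangle^{-s},\qquad \langle x\rangle=(1+|x|^2)^{1/2}.
$$
We also write $j(R)$ for its value at $|x|=R$. There is a constant $A=A(d,s)\ge1$ such that
$$
j\le A,\qquad j\ge A^{-1}\text{ on }B_2,\qquad j(x)\le A\,j(y)\text{ for }|x-y|\le2,\qquad j\star j\le A\,j. \tag{1.3}
$$

Our potentials have the form
$$
V=\sum_{n\ge1}Q^{\star n},\qquad\text{that is,}\qquad \hat V=\frac{\hat Q}{1-\hat Q}. \tag{1.4}
$$
Thus $Q$ is the potential $V$ as screened, in linear response, by a liquid of unit density. We require $Q$ to be continuous and radial, and to satisfy two conditions.

**(Q1)** $\;q:=\int|Q(x)|\,e^{\kappa|x|}dx<1$.

**(Q2)** $\;Q=J+G$, where $\frac12j\le J\le2j$ and $|G|\le M\mathbf 1_{B_r}$, for some $M\ge1$ and $r>0$ with $M^2r\le\delta$.

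Here $\delta=\delta(d,s)<1/(12A)$ is a small constant, fixed in Lemma 2.2. So the screened interaction is repulsive outside a narrow core, where it may have either sign.

**Definition.** $\mathscr V(s,\kappa)$ is the set of everywhere positive potentials of the form (1.4) with $Q$ satisfying (Q1) and (Q2). We write $v=\int V$.

Two consequences of (Q1) and (Q2) will be used often. First, $\hat Q$ takes values in $(-1,1)$, so
$$
\hat V>-\tfrac12. \tag{1.5}
$$
Second, with $C=C(d,s)$,
$$
|V|\le H:=\sum_{n\ge1}|Q|^{\star n}\le C\,M(1-q)^{-s-2}\,j. \tag{1.6}
$$
To see this, note that $|Q(y)|e^{\kappa|y|}\le CM\langle y\rangle^{-s}$. If $x=y_1+\dots+y_n$, then some $y_i$ has length at least $|x|/n$. Hence $e^{\kappa|x|}|Q|^{\star n}(x)\le CMn^{s+1}q^{n-1}\langle x\rangle^{-s}$, and we sum over $n$.

### 1.2 Outline and results

Our main result is obtained by combining Theorems 3.4 and 4.1.

**Main Theorem.** *Let $d\ge1$ and $s>d$. For $\kappa=0$ and for every sufficiently small $\kappa>0$, there is a smooth, positive, radial potential $V\asymp e^{-\kappa|x|}(1+|x|)^{-s}$ that has a finite freezing point $\mu_{\rm f}$, at which the pressure is differentiable. As $\mu\downarrow\mu_{\rm f}$,*
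$$
p'_\pm(\mu)-p'(\mu_{\rm f})\asymp(\mu-\mu_{\rm f})^{d/s}\qquad\text{if }\kappa=0,
$$
$$
p'_\pm(\mu)-p'(\mu_{\rm f})\sim K\,|\log(\mu-\mu_{\rm f})|^{-d}\qquad\text{if }\kappa>0,
$$
*for some $K>0$. The same critical behavior holds for $V+P$ whenever $P$ is continuous and radial and $\sup|P|/j$ is small enough.*

In Section 2 we split a density into a bounded liquid part and an excess, and minimize over the liquid part. We prove that separated pieces of the excess then repel one another. In Section 3 we show that the excess of a minimizer consists of small droplets, and that the repulsion drives them infinitely far apart as $\mu\downarrow\mu_{\rm f}$. This yields the critical behavior and, for $\kappa>0$, the asymptotic optimality of the packing (Theorem 3.5). These arguments apply when the liquid freezes at a density below $1/4$. Section 4 constructs potentials for which it does.

## 2. Sources in a screening liquid

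Throughout Sections 2 and 3, $V\in\mathscr V(s,\kappa)$.

### 2.1 The freezing point

It is convenient to use the density $\theta$ of the liquid as the parameter. It is determined by
$$
\mu=\log\theta+v\theta .
$$
Put $h(t)=t\log t-t+1$ and $p_0=\theta+\frac12v\theta^2$. Substituting $\rho=\theta f$ in (1.1) gives
$$
\Omega_\mu(\theta f)=-p_0L^d+\theta F_\theta(f),\qquad F_\theta(f)=\int_{\mathbb T_L}h(f)+\frac\theta2\big(f-1,V\star(f-1)\big). \tag{2.1}
$$
Let $e_L(\theta)=-L^{-d}\inf F_\theta$. Since $F_\theta(1)=0$, we have $e_L\ge0$.

**Proposition 2.1.**

(a) *$F_\theta$ has a minimizer, and every minimizer satisfies $f\le e^{\theta v}$.*

(b) *The limit $e=\lim_{L\to\infty}e_L$ exists and equals $\sup_Le_L$. It is finite and convex in $\theta$.*

(c) *$e(\theta)=0$ if $\theta v\le\frac12$.*

*Proof.* (a) The first integrand in (1.1) is strictly increasing for $\rho\ge e^\mu=\theta e^{\theta v}$, and $V\ge0$. So truncation at this level strictly lowers $\Omega_\mu$, unless it has no effect. The set $\{0\le f\le e^{\theta v}\}$ is weakly compact in $L^2(\mathbb T_L)$. On it the entropy is weakly lower semicontinuous, and the interaction is weakly continuous because convolution with $V$ is compact.

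(b) We compare tori by periodic extension, as in [CP]. Extend a minimizer on $\mathbb T_L$ periodically, restrict it to a cube of side $L'$, and regard it as a function on $\mathbb T_{L'}$. It is bounded and $V$ is integrable, so its energy per unit volume tends to $-e_L$ as $L'\to\infty$. Hence $\liminf_{L'}e_{L'}\ge e_L$ for every $L$. Finiteness follows from $\Omega_\mu\ge-e^\mu L^d$. Convexity holds because $F_\theta$ is affine in $\theta$.

(c) By (a), a minimizer satisfies $f\le2$. On $[0,2]$ we have $h(t)\ge\frac14(t-1)^2$, while the interaction term is at least $-\frac12\theta v\|f-1\|_2^2$. ∎

**Definition.** The *freezing density* is $\theta_{\rm f}=\sup\{\theta:e(\theta)=0\}$, and $\mu_{\rm f}$ is the corresponding chemical potential.

Thus $\theta_{\rm f}>0$ and
$$
p=p_0+\theta\,e(\theta). \tag{2.2}
$$
If $\theta_{\rm f}$ is finite, then $F_{\theta_{\rm f}}\ge0$ on every torus. For $\theta>\theta_{\rm f}$, the liquid fails to be a minimizer on all large tori.

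### 2.2 Positivity of the screened interaction

The kernel $Q$ may change sign, so there is no immediate maximum principle. The following substitute uses only (Q2).

**Lemma 2.2.** *If $\delta=\delta(d,s)$ is small enough, the following holds. Let $\nu\ge0$ be bounded and let $\frac12\le b\le1$ be measurable. Define*
$$
u_0=Q\star\nu,\qquad u_{n+1}=Q\star(b\,u_n).
$$
*Then $u_n\ge0$ for every $n\ge1$.*

*Proof.* In this proof $C$ depends only on $d$ and $s$. Let $\mathscr K$ be the set of functions $u$ such that
$$
\tfrac14\,j\star\sigma\le u\le3\,j\star\sigma\quad\text{for some bounded }\sigma\ge0 .
$$
If $u\in\mathscr K$, then (1.3) gives $u(x)\le12A\,u(y)$ for $|x-y|\le2$. Since $b\ge\frac12$ and $j\ge A^{-1}$ on $B_1$, it follows that
$$
\sup_{B(x,1)}u\le C\,\big(j\star(bu)\big)(x). \tag{2.3}
$$
Hence, for small $\delta$,
$$
|G\star(bu)|\le CMr^d\,j\star(bu)\le\tfrac18\,j\star(bu).
$$
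Adding $J\star(bu)$, we obtain
$$
\tfrac38\,j\star(bu)\le Q\star(bu)\le\tfrac{17}8\,j\star(bu). \tag{2.4}
$$
So the map $u\mapsto Q\star(bu)$ preserves $\mathscr K$, and it remains to show that $u_1\in\mathscr K$.

Take $u=J\star\nu$, which belongs to $\mathscr K$. Then
$$
u_1=Q\star(bu)+Q\star\big(b\,(G\star\nu)\big).
$$
By (1.3) we have $|Q|\le3AMj$ and $j\star|G|\le CMr^dj$. So the last term is bounded in absolute value by $CM^2r^d\,j\star\nu$. Since $j\star\nu\le2u$, (2.3) shows that this is at most $\frac18\,j\star(bu)$ for small $\delta$. Together with (2.4), this gives $u_1\in\mathscr K$. ∎

From now on, through Section 3, we assume $0<\theta\le\frac14$. Define
$$
\Gamma(t)=t-1+\min\{2,e^{-\theta t}\}.
$$
Then $\Gamma(0)=0$, and all difference quotients of $\Gamma$ lie in $[1-2\theta,1]\subset[\frac12,1]$.

**Lemma 2.3.** *For each bounded $\nu\ge0$ on $\mathbb R^d$, the equation*
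$$
\phi=Q\star\big(\nu+\Gamma(\phi)\big) \tag{2.5}
$$
*has a unique bounded solution $\phi_\nu$. It is continuous, it is periodic if $\nu$ is, and $\phi_0=0$. For all bounded $\nu,\sigma\ge0$,*
$$
|\phi_\nu-\phi_\sigma|\le H\star|\nu-\sigma|, \tag{2.6}
$$
$$
\phi_{\nu+\sigma}-\phi_\sigma\ge Q\star\nu. \tag{2.7}
$$

*Proof.* By (Q1), the right side of (2.5) is a contraction on $L^\infty$. This proves the first assertions. The difference $\psi=\phi_{\nu_1}-\phi_{\nu_2}$ of two solutions satisfies
$$
\psi=Q\star(\nu_1-\nu_2+b\psi),
$$
where $b(x)\in[\frac12,1]$ is a difference quotient of $\Gamma$. Expand $\psi$ in its Neumann series. Taking absolute values gives (2.6). For $\nu_1=\nu+\sigma$ and $\nu_2=\sigma$, the series is $\sum_{n\ge0}u_n$ with $u_n$ as in Lemma 2.2. This gives (2.7). ∎

### 2.3 A no-binding inequality

We write a density as $f=g+\nu$, with a liquid part $0\le g\le2$ and a bounded excess $\nu\ge0$. Put
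$$
h_2(t)=h(2+t)-h(2),\qquad\text{so that}\qquad h_2(t)\ge t\log2 .
$$
On $\mathbb T_L$ define
$$
\Phi_\theta(g,\nu)=\int\big[h(g)+h_2(\nu)\big]+\frac\theta2\big(g+\nu-1,V\star(g+\nu-1)\big),
$$
$$
E_\theta(\nu)=\inf_{0\le g\le2}\Phi_\theta(g,\nu).
$$

Part (c) below is an analogue of Teller's no-binding theorem in Thomas–Fermi theory [Te], [LS]. As in that theory, it is obtained by integrating the monotonicity of the potential in the sources. A related fact is the repulsion of like charges in Poisson–Boltzmann theory [Ne].

**Proposition 2.4.**

(a) *The infimum defining $E_\theta(\nu)$ is attained exactly at $g_\nu=\min\{2,e^{-\theta\phi_\nu}\}$.*

(b) $\displaystyle E_\theta(\nu)=\int_{\mathbb T_L} h_2(\nu)+\theta\int_0^1(\nu,\phi_{t\nu})\,dt$.

(c) *If $\nu$ and $\sigma$ have disjoint supports, then*
$$
E_\theta(\nu+\sigma)\ge E_\theta(\nu)+E_\theta(\sigma)+\theta\,(\sigma,Q\star\nu). \tag{2.8}
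$$

(d) *$\inf E_\theta=\min F_\theta$. If $f$ minimizes $F_\theta$, then $\nu=(f-2)_+$ minimizes $E_\theta$ and $g_\nu=\min\{f,2\}$.*

*Proof.* (a) Equation (2.5) reads $\phi_\nu=Q\star(g_\nu+\nu-1)+Q\star\phi_\nu$. By (1.4) this means
$$
\phi_\nu=V\star(g_\nu+\nu-1).
$$
The function $t\mapsto h(t)+\theta\phi_\nu(x)t$ has second derivative at least $\frac12$ on $(0,2]$, and its minimum over $[0,2]$ is at $g_\nu(x)$. Let $g$ be any competitor and put $\xi=g-g_\nu$. Using (1.5),
$$
\Phi_\theta(g,\nu)-\Phi_\theta(g_\nu,\nu)\ge\frac14\|\xi\|_2^2+\frac\theta2(\xi,V\star\xi)\ge\frac3{16}\|\xi\|_2^2 .
$$

(b) Let $W(\nu)=E_\theta(\nu)-\int h_2(\nu)$. Using $g_\nu$ as a competitor for $\nu'$ gives
$$
W(\nu')\le W(\nu)+\theta(\nu'-\nu,\phi_\nu)+\tfrac12\theta v\|\nu'-\nu\|_2^2 .
$$
The same holds with $\nu$ and $\nu'$ exchanged. In view of (2.6), it follows that
$$
\frac d{dt}W(\nu+t\sigma)=\theta\,(\sigma,\phi_{\nu+t\sigma}).
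$$
Since $g_0=1$, we have $W(0)=0$, and (b) follows.

(c) The same formula and (2.7) give
$$
W(\nu+\sigma)-W(\nu)-W(\sigma)=\theta\int_0^1(\sigma,\phi_{\nu+t\sigma}-\phi_{t\sigma})\,dt\ge\theta\,(\sigma,Q\star\nu).
$$
The integral of $h_2$ is additive over disjoint supports.

(d) Convexity of $h$ gives $h(g+\nu)\le h(g)+h_2(\nu)$ for $g\le2$. Hence $F_\theta(g+\nu)\le\Phi_\theta(g,\nu)$. Equality holds for $g=\min\{f,2\}$ and $\nu=(f-2)_+$. The claim follows from this and the uniqueness in (a). ∎

## 3. The transition in infinite volume

In this section we assume that
$$
\theta_{\rm f}<\tfrac14 ,
$$
and we write $\varepsilon=\theta-\theta_{\rm f}$. The positive constants $c$ and $C$ may depend on $V$, but not on $\theta$ or $L$.

### 3.1 Decomposition of minimizers

**Definition.** A *droplet* is a function $\sigma$ on $\mathbb R^d$ with
$$
0\le\sigma\le e^{v/4}\,\mathbf 1_{B_1},\qquad\int\sigma\ge2/M .
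$$
The set of droplets is denoted by $\mathscr D$. A *droplet on $\mathbb T_L$ with center $x$* is the periodization of $\sigma(\cdot-x)$ for some $\sigma\in\mathscr D$.

**Proposition 3.1.** *Let $L\ge3$ and let $f$ minimize $F_\theta$. Then $\nu=(f-2)_+$ is a sum of $N\ge0$ droplets $\nu_1,\dots,\nu_N$ on $\mathbb T_L$ with disjoint supports. If $D_{ik}$ is the distance on $\mathbb T_L$ between their centers, then*
$$
E_\theta(\nu)\ge\sum_iE_\theta(\nu_i), \tag{3.1}
$$
$$
E_\theta(\nu_i)+c\,\theta\sum_{k\ne i}j(D_{ik})\le0\quad\text{for each }i. \tag{3.2}
$$

*Proof.* By Proposition 2.4(d), $g_\nu=2$ almost everywhere on $\{\nu>0\}$. Thus $\nu$ is carried by the closed periodic set
$$
U=\{x\in\mathbb R^d:\ \theta\phi_\nu(x)\le-\log2\}.
$$
On $U$ we have $Q\star\nu\le\phi_\nu\le-2$, by (2.7) with $\sigma=0$. Hence (Q2) and (1.3) give
$$
M\,\nu(B(x,r))\ge2+\frac1{2A}\,\nu(B(x,2))\qquad\text{for }x\in U. \tag{3.3}
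$$
Call two points of $U$ equivalent if they are joined by a finite chain in $U$ with steps of length at most $r$. The equivalence classes are closed sets.

We claim that the class of any $x_0\in U$ lies in $B(x_0,\frac12)$. Otherwise, for each integer $0\le k\le1/(6r)$, it contains a point $y_k$ with $3kr\le|y_k-x_0|<3kr+r$. The balls $B(y_k,r)$ are disjoint and lie in $B(x_0,1)$. Moreover $B(x_0,1)\subset B(y_k,2)$. Summing (3.3) over $k$ gives
$$
M\,\nu(B(x_0,1))\ge\frac1{12Ar}\,\nu(B(x_0,1))>0 .
$$
This contradicts $Mr\le\delta<1/(12A)$, and the claim follows.

By (3.3), each class carries mass at least $2/M$. So there are finitely many classes modulo $L\mathbb Z^d$. Also $\nu\le e^{v/4}$, by Proposition 2.1(a). The restriction of $\nu$ to a class and its periodic images is therefore a droplet $\nu_i$, and any point of the class can serve as its center.

Points in different classes are more than $r$ apart, and $Q\ge\frac12j$ at such distances. With (1.3) this gives
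$$
(\nu_i,Q\star\nu_k)\ge c\,j(D_{ik})\qquad\text{for }i\ne k .
$$
Repeated use of (2.8) now proves (3.1). Since $\nu$ is a minimizer, $E_\theta(\nu)\le E_\theta(\nu-\nu_i)$. Applying (2.8) to $\nu-\nu_i$ and $\nu_i$ proves (3.2). ∎

### 3.2 A single droplet

In view of Proposition 2.4(b), we define the energy of an isolated droplet, and the greatest gain from creating one, by
$$
\mathcal E_\theta(\sigma)=\int_{\mathbb R^d}h_2(\sigma)+\theta\int_0^1\!\!\int_{\mathbb R^d}\sigma\,\phi_{t\sigma}\,dx\,dt,\qquad\gamma(\theta)=-\inf_{\sigma\in\mathscr D}\mathcal E_\theta(\sigma).
$$

**Lemma 3.2.** *Let $\nu$ be a sum of droplets on $\mathbb T_L$ with shapes $\sigma_1,\dots,\sigma_N\in\mathscr D$. Suppose that the centers and all their periodic images are at mutual distance at least $D\ge3$. Then*
$$
\Big|E_\theta(\nu)-\sum_i\mathcal E_\theta(\sigma_i)\Big|\le CN\,j(D).
$$

*Proof.* Let $X\subset\mathbb R^d$ be the periodic set of centers, and let $x_i$ be the center of the $i$-th droplet. On $B(x_i,1)$ and for $0\le t\le1$, the bounds (2.6), (1.6) and (1.3) give
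$$
|\phi_{t\nu}-\phi_{t\sigma_i}(\cdot-x_i)|\le C\sum_{y\in X\setminus\{x_i\}}j(y-x_i).
$$
At most $Cn^{d-1}$ points of $X$ have distance in $[nD,(n+1)D)$ from $x_i$, and $j(nD)\le Cn^{-s}j(D)$. Since $s>d$, the sum is at most $Cj(D)$. Now use Proposition 2.4(b). ∎

In particular, each single droplet $\nu_i$ on $\mathbb T_L$ satisfies
$$
E_\theta(\nu_i)\ge-\gamma(\theta)-Cj(L). \tag{3.4}
$$

**Proposition 3.3.** *There is $\gamma_0\in(0,\infty)$ such that $\gamma(\theta)=\gamma_0\varepsilon+o(\varepsilon)$ as $\varepsilon\downarrow0$.*

*Proof.* Let $\theta>\theta_{\rm f}$. For large $L$ the minimum of $E_\theta$ is negative, so $N\ge1$ in Proposition 3.1. In particular $\mathscr D$ is not empty. By (3.2) and (3.4), $\gamma(\theta)\ge-Cj(L)$. Letting $L\to\infty$ gives $\gamma(\theta)\ge0$.

By Lemma 3.2, $\mathcal E_\theta(\sigma)$ is the limit, as $L\to\infty$, of $E_\theta$ evaluated at the periodization of $\sigma$. It is therefore concave in $\theta\in(0,\frac14]$ and nonnegative at $\theta_{\rm f}$. By (2.6) it is bounded uniformly on $\mathscr D$. So $\gamma$ is finite and convex, and $\gamma(\theta_{\rm f})\le0$. Since $\theta_{\rm f}$ is an interior point of $(0,\frac14]$, we conclude that $\gamma(\theta_{\rm f})=0$ and that $\gamma$ has a finite right derivative $\gamma_0$ there.

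To see that $\gamma_0>0$, use the identity
$$
\Phi_\theta(g,\nu)=\frac\theta{\theta_{\rm f}}\,\Phi_{\theta_{\rm f}}(g,\nu)-\frac\varepsilon{\theta_{\rm f}}\int\big[h(g)+h_2(\nu)\big].
$$
If $\nu$ is a droplet, the last integral is at least $(2\log2)/M$. Minimizing over $g$ and letting $L\to\infty$, we find
$$
\mathcal E_\theta(\sigma)\le\frac\theta{\theta_{\rm f}}\,\mathcal E_{\theta_{\rm f}}(\sigma)-c\,\varepsilon .
$$
Taking the infimum over $\sigma$ gives $\gamma(\theta)\ge c\,\varepsilon$. ∎

### 3.3 Critical behavior

Let $n_d$ be the supremum of the number densities of point sets in $\mathbb R^d$ that have mutual distances at least $1$ and are $L\mathbb Z^d$-periodic for some $L$. This is the optimal number density for packings of spheres of unit diameter.

**Theorem 3.4.** *Let $V\in\mathscr V(s,\kappa)$ and suppose that $\theta_{\rm f}<\frac14$. Then $p$ is differentiable at $\mu_{\rm f}$, with $p'(\mu_{\rm f})=\theta_{\rm f}$. As $\mu\downarrow\mu_{\rm f}$:*

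(a) *if $\kappa=0$, then $p'_\pm(\mu)-\theta_{\rm f}\asymp(\mu-\mu_{\rm f})^{d/s}$;*

(b) *if $\kappa>0$, then*
$$
p'_\pm(\mu)-\theta_{\rm f}\sim\frac{\theta_{\rm f}^2\,\gamma_0\,n_d\,\kappa^d}{1+v\theta_{\rm f}}\;|\log(\mu-\mu_{\rm f})|^{-d}.
$$

*Proof.* For small $t>0$ define $\ell(t)$ by $j(\ell(t))=t$. As $t\downarrow0$,
$$
\ell(t)\asymp t^{-1/s}\ \text{ if }\kappa=0,\qquad\ell(t)\sim\kappa^{-1}|\log t|\ \text{ if }\kappa>0. \tag{3.5}
$$

*Upper bound on $e$.* Let $\varepsilon>0$ be small and let $L\ge\ell(\varepsilon)$. Decompose a minimizer as in Proposition 3.1. By (3.2), (3.4) and Proposition 3.3, there is a constant $C_1\ge1$ such that $j(D_{ik})\le C_1\varepsilon$ for all $i\ne k$. Hence
$$
\text{the centers and their periodic images are at mutual distance at least }\ell(C_1\varepsilon). \tag{3.6}
$$
It follows that $N\le n_dL^d\,\ell(C_1\varepsilon)^{-d}$. On the other hand, (3.1) and (3.4) give
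$$
L^de_L(\theta)\le N\big(\gamma(\theta)+Cj(L)\big). \tag{3.7}
$$
Letting $L\to\infty$, we obtain
$$
e(\theta)\le\gamma(\theta)\,n_d\,\ell(C_1\varepsilon)^{-d}. \tag{3.8}
$$

*Lower bound on $e$.* Take a droplet whose energy is nearly $-\gamma(\theta)$. Place a copy at each point of a nearly optimal periodic packing with mutual distances at least $\ell(t)$. Since $e=\sup_Le_L\ge0$, Lemma 3.2 gives, for all small $t>0$,
$$
e(\theta)\ge\big(\gamma(\theta)-Ct\big)\,n_d\,\ell(t)^{-d}. \tag{3.9}
$$

If $\kappa=0$, take $t$ to be a small multiple of $\varepsilon$. If $\kappa>0$, take $t=\varepsilon/|\log\varepsilon|$. Then (3.5), (3.8), (3.9) and Proposition 3.3 yield
$$
e(\theta_{\rm f}+\varepsilon)\asymp\varepsilon^{1+d/s}\ \text{ if }\kappa=0,\qquad e(\theta_{\rm f}+\varepsilon)\sim\gamma_0n_d\kappa^d\,\frac{\varepsilon}{|\log\varepsilon|^{d}}\ \text{ if }\kappa>0. \tag{3.10}
$$

*The density.* In both cases $e(\theta_{\rm f}+\varepsilon)=o(\varepsilon)$, so $e'(\theta_{\rm f})=0$. By convexity,
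$$
\frac{e(\theta_{\rm f}+\varepsilon)}{\varepsilon}\le e'_\pm(\theta_{\rm f}+\varepsilon)\le\frac{e(\theta_{\rm f}+2\varepsilon)-e(\theta_{\rm f}+\varepsilon)}{\varepsilon}.
$$
Hence $e'_\pm\asymp\varepsilon^{d/s}$ if $\kappa=0$, and $e'_\pm\sim\gamma_0n_d\kappa^d|\log\varepsilon|^{-d}$ if $\kappa>0$. Finally, (2.2) and $d\mu/d\theta=\theta^{-1}+v$ give
$$
p'_\pm(\mu)=\theta+\frac\theta{1+v\theta}\big(e(\theta)+\theta\,e'_\pm(\theta)\big).
$$
Since $\mu-\mu_{\rm f}\asymp\varepsilon$, and both $\varepsilon$ and $e$ are of smaller order than $e'_\pm$, the theorem follows. ∎

The same estimates describe the phase that replaces the liquid.

**Theorem 3.5.** *Under the hypotheses of Theorem 3.4, let $\kappa>0$ and $\eta>0$. If $\varepsilon>0$ is small enough and $L\ge L_0(\varepsilon)$, then every minimizer of $F_\theta$ has the following property. After lengths are multiplied by $\kappa/|\log\varepsilon|$, the centers of its droplets have mutual distances at least $1-\eta$ and number density at least $n_d-\eta$.*

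*Proof.* The bound on distances follows from (3.5) and (3.6). By (3.7),
$$
\frac N{L^d}\ge\frac{e_L(\theta)}{\gamma(\theta)+Cj(L)} .
$$
The right side tends to $e(\theta)/\gamma(\theta)$ as $L\to\infty$. By (3.10) and Proposition 3.3, this ratio is asymptotic to $n_d\kappa^d|\log\varepsilon|^{-d}$. ∎

**Remark.** In the plane, every Voronoi cell of a set with mutual distances at least $1$ has area at least $\sqrt3/2$, with equality only for the regular hexagon [FT]. By compactness, Theorem 3.5 then implies that all but a vanishing fraction of the droplets have nearly regular hexagonal cells.

**Remark.** There is no latent heat either. If $V$ is replaced by $\beta V$, rescaling $\rho$ shows that the function (1.2) becomes $\beta^{-1}p(\mu+\log\beta)$. This is differentiable in $(\beta,\mu)$ at every point of the freezing line.

**Remark.** These results are consistent with the cubic argument itself. By (1.5) the liquid is linearly stable for all $\theta\le2$, so freezing occurs well before any linear instability. Moreover, for $\theta$ just above $\theta_{\rm f}$, a minimizer on a large torus exceeds twice the liquid density in every droplet. Thus the local amplitude does jump. What tends to zero is the fraction of space in which this happens, and the cubic argument gives no control of that fraction.

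## 4. Potentials that freeze continuously

It remains to show that the hypotheses of Theorem 3.4 can be met. We start from a potential with a large integral and dig a narrow well at the origin, reaching almost down to zero. Many particles can then share one site at little cost in energy.

**Theorem 4.1.** *Let $d\ge1$ and $s>d$. There is $\kappa_0>0$ such that, for every $0\le\kappa\le\kappa_0$, the class $\mathscr V(s,\kappa)$ contains a smooth potential $V\asymp j$ with $\theta_{\rm f}<\frac15$. If $P$ is continuous and radial and $\sup|P|/j$ is small enough, then $V+P$ also belongs to $\mathscr V(s,\kappa)$ and has $\theta_{\rm f}<\frac15$.*

*Proof.* Let $T$ be large and put
$$
r=e^{-T/(10d)},\qquad m=r^{-1/2}.
$$
Choose $\kappa_0\in(0,1]$, depending on $T$, so that $\int j\,e^{\kappa|x|}\le1+\frac1{4T}$ for $0\le\kappa\le\kappa_0$. This is possible because the integral is at most $c_\kappa/c_0$, which tends to $1$ as $\kappa\downarrow0$. In the first three steps, all constants depend only on $d$ and $s$.

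*Step 1: the potential.* Set
$$
J=(1-T^{-1})\,j,\qquad Y=\sum_{n\ge1}J^{\star n}.
$$
Then $\int Y=T-1$. From $Y=J+J\star Y$ we get $J\le Y\le AT$ and $|\nabla Y|\le CT$. Fix a smooth radial function $\chi$ with $\mathbf 1_{B_{1/2}}\le\chi\le\mathbf 1_{B_1}$, and put
$$
G(x)=-\big(Y(0)-m^{-1}\big)\,\chi(x/r),\qquad Q=J+G .
$$
For large $T$, condition (Q2) holds with $M=AT$. Condition (Q1) also holds, since
$$
q\le1-\frac3{4T}+CTr^d\le1-\frac1{2T}.
$$
Define $V$ by (1.4). It is smooth because $V=Q+Q\star V$. By (1.6),
$$
|V|\le CT^{s+3}j. \tag{4.1}
$$
Since $1-\hat Q(0)=T^{-1}+O(Tr^d)$, we also have $v=T-1+o(1)$ as $T\to\infty$.

*Step 2: positivity.* Lemma 2.2 with $b=1$ shows that $Q^{\star n}\ge0$ for $n\ge2$. Hence $V\ge Q=J>0$ outside $B_r$.

Inside $B_r$ we use the identity $\hat V-\hat Y=\hat G(1+\hat Y)(1+\hat V)$, that is,
$$
V=Y+G+G\star(Y+V+Y\star V).
$$
Since $\|G\|_1\le CTr^d$, the last term is $O(T^{s+5}r^d)$ by (4.1). Therefore, on $B_r$,
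$$
V=Y(0)+G+O(T^{s+5}r)=Y(0)+G+o(m^{-1}).
$$
For large $T$ it follows that
$$
V\ge\frac1{2m}\ \text{ on }B_r,\qquad V\le\frac2m\ \text{ on }B_{r/2}. \tag{4.2}
$$
So $V\in\mathscr V(s,\kappa)$ and, for fixed $T$, $V\asymp j$.

*Step 3: the liquid is not a minimizer at $\theta=\frac15$.* At this density, $\mu=T/5+O(1)$ and $p_0\le T$. Take $L=(m/T)^{1/d}$, so that $p_0L^d\le m$. Let $\rho$ be the density on $\mathbb T_L$ that spreads mass $m$ uniformly over $B_{r/4}$ and vanishes elsewhere.

By (4.1) and (4.2), its interaction energy, including the periodic images, is at most
$$
\frac{m^2}2\Big(\frac2m+CT^{s+3}L^{-s}\Big)=m\,(1+o(1)).
$$
Here we used that $s>d$ and that $m$ is exponentially large in $T$. Consequently
$$
\frac{\Omega_\mu(\rho)}m\le\log m+d\log\frac1r-\frac T5+O(1)=\frac{d+\frac12}{10d}\,T-\frac T5+O(1)\le-\frac T{20}+O(1).
$$
For large $T$ we obtain
$$
\Omega_\mu(\rho)<-m\le-p_0L^d. \tag{4.3}
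$$
By (2.1), $e(\frac15)\ge e_L(\frac15)>0$. Hence $\theta_{\rm f}<\frac15$.

*Step 4: perturbations.* Now fix $T$ and allow constants to depend on $V$. Suppose $|P|\le\eta j$, and put
$$
R=P-Q\star P,\qquad Z=\sum_{n\ge1}(-R)^{\star n},\qquad Q'=Q-Z+Q\star Z .
$$
Since $j\star j\le Aj$, the series converges for small $\eta$, and $|Q'-Q|\le C\eta j$. Taking Fourier transforms,
$$
\frac1{1-\hat Q'}=\frac{1+\hat R}{1-\hat Q}=1+\hat V+\hat P .
$$
So $V+P$ is the potential associated with $Q'$ by (1.4). For small $\eta$, the function $Q'$ satisfies (Q1), and it satisfies (Q2) with $J$ replaced by $J+Q'-Q$. The potential $V+P$ is positive because $V\asymp j$. Finally, the strict inequality (4.3) persists for small $\eta$, with the same $\rho$ and $L$ and with $\theta=\frac15$. ∎

Theorems 3.4 and 4.1 together prove the Main Theorem.

**Remark.** The smallness of $\kappa$ is a choice of units. The dilation $V\mapsto\lambda^dV(\lambda\,\cdot)$ leaves the pressure unchanged, so any rate of exponential decay can be prescribed.

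**Remark.** We have not shown that the droplets are exactly periodic. The potentials constructed here are not monotone and have infinite range. We do not know whether freezing must be of first order in $d\ge2$ for radial potentials of finite range. The same question can be asked for the nonlocal Gross–Pitaevskii energy studied in [LN].
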